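\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand\ad{\operatorname{ad}}
\newcommand\RR{\mathbb{R}}
\newcommand\Id{\mathrm{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A calculus proof of the convergence\\ of the Magnus series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moan and Niesen proved that the Magnus series for $Y'=A(t)\,Y$ converges
to a logarithm of $Y(t)$ if $\gamma=\int_0^t\|A(\tau)\|_2\,d\tau$ is less
than~$\pi$. We give a short, self-contained proof which uses neither
eigenvalues nor complex analysis. One differential inequality shows that
every term of the series has norm at most $\pi\tan(\gamma/2)$, and
convergence follows by rescaling~$A$.
\end{abstract}

\section{Introduction}

Let $A(t)$ be a real $d\times d$ matrix with integrable entries, and
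consider the initial value problem
\begin{equation}
\label{ode}
Y' = A(t)\,Y, \qquad Y(0)=\Id.
\end{equation}
Solutions are understood to be absolutely continuous, and relations
involving derivatives hold almost everywhere. We write $|x|$ for the
Euclidean length of a vector and $\|A\|_2$ for the induced matrix norm.

Magnus~\cite{magnus} proposed to write the solution as an exponential.
If a bookkeeping parameter~$\kappa$ is put in front of~$A$, his equation
for the exponent is
\begin{equation}
\label{omega-eqn}
\Omega' = \sum_{k=0}^\infty \frac{B_k}{k!}\ad_\Omega^k(\kappa A),
\qquad \Omega(0)=0,
\end{equation}
where $\ad_\Omega(X)=[\Omega,X]=\Omega X-X\Omega$ and
$\sum_k B_kz^k/k! = z/(e^z-1)$. We read~\eqref{omega-eqn} as an equation
for a formal power series $\Omega=\sum_{n\ge1}\kappa^n\Omega_n$. The
coefficient of~$\kappa^n$ on the right involves only $A$ and
$\Omega_1,\dots,\Omega_{n-1}$, so the~$\Omega_n$ are found one after
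another by integration. They form the \emph{Magnus series}
\begin{equation}
\label{series}
\sum_{n=1}^\infty \Omega_n(t) = \int_0^t A(\tau)\,d\tau
+ \frac12\int_0^t\!\int_0^{\tau_1}\big[A(\tau_1),A(\tau_2)\big]
\,d\tau_2\,d\tau_1+\cdots.
\end{equation}
The terms are homogeneous: replacing $A$ by $rA$ multiplies $\Omega_n$
by~$r^n$.

The series contains the Baker--Campbell--Hausdorff (BCH) formula as a
special case, and it is widely used in quantum mechanics and in numerical
integration on Lie groups; see the survey by Blanes, Casas, Oteo and
Ros~\cite{survey}. The basic result on its convergence is due to Moan and
Niesen~\cite{mn} and is stated below as Theorem~\ref{th:conv}. Our purpose
is to prove it by calculus alone. The whole argument is in
Sections~\ref{sec:curves} and~\ref{sec:proof}.

\section{Previous proofs of convergence}
\label{sec:prev}

The classical criteria are upper bounds on
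$$
\gamma=\int_0^t\|A(\tau)\|_2\,d\tau.
$$
The power series of the logarithm gives convergence for $\gamma<\log2$.
Using an explicit formula for the terms, Strichartz~\cite{strichartz}
reached $\gamma<1$ in 1987, and Moan and Oteo~\cite{mo} reached $\gamma<2$
in 2001. The constant~2 is optimal in general Banach algebras
(Lakos~\cite{lakos1}), so any improvement must use more about the norm.

The constant~$\pi$ first arose in the question whether $Y(t)$ has a
logarithm, in work of Sch\"affer~\cite{schaffer} from 1964 and of
Moan~\cite{moan} from 2002. In 2006, Moan and Niesen~\cite{mn} proved that
the series converges for $\gamma<\pi$.\footnote{For the BCH series this
had been shown in unpublished work of Mityagin from 1990;
see~\cite{casas,lakos2}.} They take $\kappa$ complex and study the
solution $Y(t;\kappa)$ of~\eqref{ode} with coefficient~$\kappa A$. An
estimate for the length of a path on the unit sphere keeps the eigenvalues
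of $Y(t;\kappa)$ off the negative axis when $|\kappa|\gamma<\pi$. The
principal logarithm is then shown to be holomorphic in this disc, its
Taylor series is identified with the Magnus series by means of the
criterion $\gamma<\log 2$, and Cauchy's theory gives the radius of
convergence.

In 2007, Casas~\cite{casas} carried this argument over to Hilbert spaces,
with a normality assumption in infinite dimensions. Lakos~\cite{lakos2}
gave a streamlined version, valid in every $C^*$-algebra, together with
finer estimates. All proofs for $\gamma<\pi$ that are known to us locate a
spectrum and then appeal to the analyticity of the logarithm.

The proof below omits both steps, but it borrows three ideas. The first is
to differentiate an angle along a solution, as in~\cite{moan,mn}. We use a
different angle, which yields a norm bound at once. The second is the
formula $\log(\Id+E)=\int_0^1E(\Id+\lambda E)^{-1}d\lambda$. Its formal
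use in this subject goes back to Mielnik and Pleba\'nski~\cite{mp}.
Analytic versions appear in~\cite{mn} and underlie the resolvent method of
Lakos~\cite{lakos1}; we need only the formal one. The third is to regard
the first few coefficients of a power series as one vector, on which
multiplication by~$\kappa$ acts as a shift. This device is familiar from
Schur's work on bounded power series~\cite{schur}.

\section{An inequality for curves}
\label{sec:curves}

The only estimate that we need compares the length of the chord of a curve
with the distance from the origin to a point on that chord.

\begin{lemma}
\label{lem:chord}
Let $y\colon[0,t]\to\RR^N$ be absolutely continuous with $y(0)\ne0$.
Suppose that $|y'|\le a\,|y|$, where $a\ge0$ and
$\gamma=\int_0^ta(\tau)\,d\tau<\pi$. Then, for $0<\lambda<1$,
\begin{equation}
\label{chord}
|y(t)-y(0)| \le \frac{\tan(\gamma/2)}{\sqrt{\lambda(1-\lambda)}}\,
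\big|(1-\lambda)\,y(0)+\lambda\,y(t)\big|.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_0=y(0)$, $q=y-y_0$, $p=y_0+\lambda q$ and
$\sigma=\sqrt{\lambda(1-\lambda)}$. Expanding the squares gives
$$
D:=|p|^2+\sigma^2|q|^2=(1-\lambda)|y_0|^2+\lambda|y|^2
\ge 2\sigma\,|y_0|\,|y|.
$$
Let $\psi\in[0,\pi/2]$ be the polar angle of the point $(|p|,\sigma|q|)$
in the plane. Then $\psi(0)=0$, and $\psi$ is absolutely continuous
because $D\ge(1-\lambda)|y_0|^2>0$. Where $p$ or $q$ vanishes, $\psi$ has
an extremum, so $\psi'=0$ almost everywhere on that set. Elsewhere
$\psi=\arctan(\sigma|q|/|p|)$, and from $q'=y'$ and $p'=\lambda y'$ we get
$$
\psi'=\frac{\sigma}{D}\,\langle y',w\rangle,
\qquad\text{where}\quad
w=\frac{|p|}{|q|}\,q-\lambda\,\frac{|q|}{|p|}\,p.
$$
Now $|w|^2=|p|^2-2\lambda\langle p,q\rangle+\lambda^2|q|^2
=|p-\lambda q|^2=|y_0|^2$, and so
$$
\psi'\le\frac{\sigma a\,|y|\,|y_0|}{D}\le\frac a2.
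$$
Thus $\psi(t)\le\gamma/2<\pi/2$. This means that
$\sigma|q(t)|\le\tan(\gamma/2)\,|p(t)|$, which is~\eqref{chord}.
\end{proof}

\noindent
The bound does not depend on the dimension~$N$. We shall apply it in
dimension $(n+1)d$ to estimate the $n$th term of the Magnus series.

\section{Proof of convergence}
\label{sec:proof}

All series in~$\kappa$ are formal, and they are differentiated and
integrated coefficient by coefficient. For completeness, we first repeat
the classical computation behind equation~\eqref{omega-eqn}.

\begin{lemma}[Magnus~\cite{magnus}]
\label{lem:formal}
The formal series $Z=e^\Omega$ satisfies $Z'=\kappa AZ$ and $Z(0)=\Id$.
\end{lemma}

\begin{proof}
Let $L$ and $R$ denote left and right multiplication by~$\Omega$. These
operators commute and raise the order in~$\kappa$, so they may be
substituted in any power series in two variables. Since $\ad_\Omega=L-R$,
the product rule and~\eqref{omega-eqn} give
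$$
Z'=\sum_{i,j\ge0}\frac{L^iR^j}{(i+j+1)!}\,\Omega'
=\frac{e^L-e^R}{L-R}\,\frac{L-R}{e^{L-R}-1}\,(\kappa A)
=e^R(\kappa A)=\kappa AZ,
$$
where each quotient stands for its power series. The initial value follows
from $\Omega(0)=0$.
\end{proof}

\begin{theorem}[Moan and Niesen~\cite{mn}]
\label{th:conv}
Suppose that $A$ is real and integrable on $[0,t]$ and that
$\gamma=\int_0^t\|A(\tau)\|_2\,d\tau<\pi$. Then the Magnus
series~\eqref{series} converges absolutely, and the exponential of its sum
is the solution $Y(t)$ of~\eqref{ode}.
\end{theorem}

\begin{proof}
Fix a unit vector $x\in\RR^d$ and a number $\lambda\in(0,1)$. The series
$E=Z(t)-\Id$ has no constant term, so $\Id+\lambda E$ has the formal
inverse $\sum_{k\ge0}(-\lambda E)^k$. For $\tau\in[0,t]$, define
$$
u(\tau)=Z(\tau)\,(\Id+\lambda E)^{-1}x
=\sum_{n=0}^\infty\kappa^nu_n(\tau).
$$
Then $u_0=x$, and Lemma~\ref{lem:formal} gives
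\begin{equation}
\label{bvp}
u'=\kappa Au, \qquad (1-\lambda)\,u(0)+\lambda\,u(t)=x.
\end{equation}
Each $u_n$ is a polynomial in~$\lambda$. Integrating
$u(t)-u(0)=E(\Id+\lambda E)^{-1}x$, we find
\begin{equation}
\label{average}
\int_0^1\big(u(t)-u(0)\big)\,d\lambda
=\sum_{k=0}^\infty\frac{(-1)^k}{k+1}E^{k+1}x
=\big(\log Z(t)\big)\,x=\Omega(t)\,x.
\end{equation}

Given $n\ge1$, consider the curve $y=(u_0,u_1,\dots,u_n)$ in
$\RR^{(n+1)d}$. By~\eqref{bvp},
$$
y'=(0,Au_0,\dots,Au_{n-1}), \qquad
(1-\lambda)\,y(0)+\lambda\,y(t)=(x,0,\dots,0).
$$
Hence $|y'|\le\|A\|_2\,|y|$, and $y(0)\ne0$ because $u_0=x$.
Lemma~\ref{lem:chord} yields
$$
|u_n(t)-u_n(0)|\le|y(t)-y(0)|
\le\frac{\tan(\gamma/2)}{\sqrt{\lambda(1-\lambda)}}.
$$
Take the coefficient of~$\kappa^n$ in~\eqref{average} and use
$\int_0^1d\lambda/\sqrt{\lambda(1-\lambda)}=\pi$. As $x$ was an arbitrary
unit vector, we obtain $\|\Omega_n(t)\|_2\le\pi\tan(\gamma/2)$.

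The same bound applies to $rA$ whenever $r>0$ and $r\gamma<\pi$. By
homogeneity,
\begin{equation}
\label{bound}
\|\Omega_n(t)\|_2\le\pi\tan(r\gamma/2)\,r^{-n}
\qquad\text{for all } n\ge1.
\end{equation}
Since $\gamma<\pi$, we may take $r>1$, so the Magnus series converges
absolutely.

Finally, write $Z=\sum_{n\ge0}\kappa^nZ_n$. Absolute convergence allows us
to multiply out $\exp\big(\sum_n\Omega_n(t)\big)$ and to group the
products $\Omega_{n_1}\cdots\Omega_{n_k}$ according to $n_1+\dots+n_k$.
The result is $\sum_nZ_n(t)$. By Lemma~\ref{lem:formal}, $Z_0=\Id$ and
$Z_n(\tau)=\int_0^\tau A(s)Z_{n-1}(s)\,ds$. The partial sums of
$\sum_nZ_n$ are therefore the Picard iterates for the linear
equation~\eqref{ode}, and so $\sum_nZ_n(t)=Y(t)$.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example illustrates the construction in the proof. The other two
concern the sharpness of the constants.

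\begin{example}
Take $n=2$. Solving~\eqref{bvp} gives
$u_1(\tau)=\big(Z_1(\tau)-\lambda Z_1(t)\big)x$, and hence
$$
u_2(t)-u_2(0)=\int_0^tA(\tau)u_1(\tau)\,d\tau
=\big(Z_2(t)-\lambda Z_1(t)^2\big)x.
$$
Averaging over~$\lambda$ gives $\Omega_2=Z_2-\frac12Z_1^2$, which is the
commutator integral in~\eqref{series}.
\end{example}

\begin{example}
Let $y(\tau)=(\cos\tau,\sin\tau)$, $a=1$ and $\lambda=\frac12$, so that
$\gamma=t$. For $t<\pi$, both sides of~\eqref{chord} equal $2\sin(t/2)$.
Thus the factor $\tan(\gamma/2)$ in Lemma~\ref{lem:chord} cannot be
reduced for any value of~$\gamma$.
\end{example}

\begin{example}
Moan's example~\cite{moan,mn} shows that Theorem~\ref{th:conv} fails for
$\gamma=\pi$. The matrices
$$
A(t)=\begin{bmatrix}\cos t\\ \sin t\end{bmatrix}
\begin{bmatrix}\sin t&-\cos t\end{bmatrix},
\qquad
Y(t)=\begin{bmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{bmatrix}
\begin{bmatrix}1&0\\-t&1\end{bmatrix}
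$$
satisfy~\eqref{ode}, and $\|A(t)\|_2=1$. Suppose that the Magnus series
converged at $t=\pi$. Apply the theorem to~$rA$ and let $r\uparrow1$. By
Abel's limit theorem, the sum would be a real logarithm of
$Y(\pi)=\big[\begin{smallmatrix}-1&0\\ \pi&-1\end{smallmatrix}\big]$. It
would commute with $Y(\pi)$ and so preserve its only eigenline. Then $-1$
would be the exponential of a real number, which is impossible.
\end{example}

\section{Conclusion}

Theorem~\ref{th:conv} has been reduced to the inequality $\psi'\le a/2$
for a plane angle, and the threshold~$\pi$ appears as the first pole of
$\tan(\gamma/2)$. Because $\kappa$ stays formal, the inverse and the
logarithm in the proof exist automatically. There is thus no need for
eigenvalues, the principal matrix logarithm, analytic dependence on a
parameter, Cauchy's theory or an earlier convergence criterion.

The proof also gives an explicit rate. For $\gamma>0$, choose
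$r\gamma=\pi n/(n+1)$ in~\eqref{bound}. Then
$$
\|\Omega_n(t)\|_2
\le\pi\cot\Big(\frac{\pi}{2n+2}\Big)\Big(1+\frac1n\Big)^n
\Big(\frac\gamma\pi\Big)^n
\le 2e\,(n+1)\Big(\frac\gamma\pi\Big)^n.
$$
We do not claim that the factor $2e(n+1)$ is optimal. Finer growth
estimates, obtained by spectral methods, can be found in~\cite{lakos2}.

Finally, nothing depends on the matrices being real or finite. If
$\langle\cdot,\cdot\rangle$ is read as the real part of the inner product,
Sections~\ref{sec:curves} and~\ref{sec:proof} apply to any Bochner
integrable function~$A$ with values in the bounded operators on a real or
complex Hilbert space. (The curves that occur are then indefinite Bochner
integrals, so they are differentiable almost everywhere.) The same
argument therefore proves the Hilbert space form of the
theorem~\cite{casas,lakos2}, with no normality assumption.

\end{document}
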